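\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\from}{\colon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\define}[1]{\emph{#1}}
\DeclareMathOperator{\Free}{Free}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The unavoidability of repetitions in Borel colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there is a $3$-regular Borel graph with no Borel or measurable
nonrepetitive coloring, even when countably many colors are allowed. We then
discuss how repetitions are forced by the connectedness relation of a graph,
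and show that they occur in every countable Borel coloring of every graph
whose connectedness relation is weakly universal.
\end{abstract}

\section{Introduction}

\subsection{Nonrepetitive colorings of Borel graphs}

In this paper, we determine whether the bound for nonrepetitive colorings of
bounded degree graphs has a definable analogue. Suppose $c$ is a coloring of
the vertices of a graph and $k \geq 2$. A \define{$k$-fold repetition} is a
path of distinct vertices $u_0, \ldots, u_{k\ell-1}$, with $\ell \geq 1$, such
that $c(u_p) = c(u_{p+\ell})$ for all $p < (k-1)\ell$. A coloring is
\define{nonrepetitive} if it has no $2$-fold repetition. Thue \cite{Thue}
showed that an infinite path has a nonrepetitive $3$-coloring. Alon, Grytczuk,
Ha{\l}uszczak, and Riordan \cite{AGHR} used the Lov\'asz local lemma to show
that $O(\Delta^2)$ colors suffice for every graph of maximum degree $\Delta$.

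A \define{Borel graph} is a graph on a standard Borel space whose edge relation
is Borel. Kechris, Solecki, and Todorcevic \cite{KST} showed that a Borel graph
of maximum degree $\Delta$ has a proper Borel coloring with $\Delta+1$ colors.
Applying this to powers of the graph, one can avoid all repetitions up to any
fixed length with a finite Borel coloring. The difficulty is in treating all
lengths at once. Each vertex then lies in infinitely many constraints, so
versions of the local lemma for constraints of bounded size, such as those in
\cite{CGMPT} and \cite{B23}, do not apply.

The closest earlier work is Bernshteyn's measurable local lemma for Bernoulli
shifts \cite{B19}, which does allow constraints of unbounded size. It yields
measurable nonrepetitive colorings with $O(\Delta^2)$ colors for the Schreier
graph of the shift action of a finitely generated group $\Gamma$ on
$[0,1]^\Gamma$. Bernshteyn also showed, using instances designed for the
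purpose, that this form of the local lemma fails for some other measure
preserving actions. These results leave open whether every bounded degree Borel
graph has a Borel, or at least measurable, nonrepetitive coloring with finitely
many colors. (We do not know of a printed statement of this question.) Our first
theorem shows that even countably many colors are not enough (see
Corollary~\ref{cubic_2}).

\begin{thm}\label{cubic}
There is a $3$-regular Borel graph $G$ preserving a Borel probability measure
$\nu$ such that every $\nu$-measurable coloring of $G$ with countably many
colors has a $k$-fold repetition for every $k \geq 2$.
\end{thm}

Hence the least number of colors in a nonrepetitive coloring of $G$ is finite,
while the least number in a Borel one is uncountable.

\subsection{Repetitions, subdivisions, and universality}

In finite combinatorics, repetitions can always be removed by making edges
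longer: Pezarski and Zmarz \cite{PZ} showed that every finite graph has a
subdivision with a nonrepetitive $3$-coloring. Nothing of this kind is possible
in the Borel setting. The obstruction we find depends only on the equivalence
relation $E_H$ whose classes are the connected components of a graph $H$, and
it passes upward along countable-to-one Borel homomorphisms.

Recall that a countable Borel equivalence relation $E$ is \define{weakly
universal} if every countable Borel equivalence relation has a countable-to-one
Borel homomorphism to $E$. Examples include all universal countable Borel
equivalence relations, and also Turing equivalence (see \cite{MSS}).

\begin{thm}\label{universal}
Suppose $H$ is a locally countable Borel graph and $E_H$ is weakly universal.
Then every Borel coloring of $H$ with countably many colors has a $k$-fold
repetition for every $k \geq 2$.
\end{thm}

Both theorems hold for edge colorings as well. Both are derived from a single
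action of $\F_2 \times \Z$, in which the free group acts with spectral gap and
$\Z$ acts by a rotation. One step of the proof, Lemma~\ref{crossing}, adapts an
argument of Gaboriau and Tucker-Drob \cite{GTD} about commuting actions.

Our methods have two limits. They use cycles in an essential way, and we do not
know whether Theorem~\ref{cubic} holds for an acyclic graph. They also produce
only finite repetitions. As we explain in Section~\ref{sec:consequences},
infinite repetitions can be avoided almost everywhere, and showing that they
cannot be avoided in the Borel setting would answer a question of Slaman and
Steel \cite{SS}. We do not settle that question.

\section{Preliminaries}\label{sec:prelims}

We first fix some terminology. A \define{walk} is a sequence of vertices in
which consecutive terms are adjacent, and a \define{path} is a walk with
distinct terms. A Borel graph \define{preserves} a measure $\nu$ if every
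partial Borel injection whose graph consists of edges preserves $\nu$. In this
case, every null set is contained in a null Borel union of components. If $E$
and $F$ are equivalence relations, a \define{homomorphism} from $E$ to $F$ is a
function $\pi$ such that $x \mathrel{E} y$ implies $\pi(x) \mathrel{F} \pi(y)$.

We will use the Lusin--Novikov theorem \cite[18.10]{K} in the following form. If
$W \subseteq Y \times X$ is Borel and all the sections $W_y$ are countable, then
there is a Borel function $W \to \N$ that is injective on each section. In
particular, we can choose an element from each nonempty section in a Borel way.

Let $\F_2 = \langle a,b \rangle$ be the free group of rank two, and let
$\Gamma = \F_2 \times \langle z \rangle$, where $z$ has infinite order. Put
\[S = \{a,a^{-1},b,b^{-1},z,z^{-1}\}, \qquad S^+ = S \setminus \{z^{-1}\},\]
and write $|\gamma|$ for the word length of $\gamma \in \Gamma$ with respect to
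$S$. Let $\T = \R/\Z$, fix an irrational $\theta$, and let $X$ be the compact
group $\T^{\F_2}$ with its Haar probability measure $\mu$. We let $\Gamma$ act
on $X$ by
\[(gx)(h) = x(g^{-1}h), \qquad (zx)(h) = x(h) + \theta \qquad (g,h \in \F_2).\]
This action preserves $\mu$. If $g \neq 1$, then $gz^n$ fixes only a null set,
since $x(1)$ and $x(g^{-1})$ are independent. If $n \neq 0$, then $z^n$ fixes
no point. Hence the free part $X_0$ of the action is an invariant conull Borel
set. We write $E_\Gamma$ for the orbit equivalence relation.

We need two standard facts about this action. The first is the spectral gap of
the Bernoulli shift.

\begin{lemma}\label{gap}
For every Borel set $A \subseteq X$,
\[\mu(A)(1-\mu(A)) \leq 2\bigl(\mu(A \symdiff aA) + \mu(A \symdiff bA)\bigr).\]
\end{lemma}

\begin{proof}
The nontrivial characters of $X$ form an orthonormal basis for the space
$L^2_0(X)$ of functions of mean zero. They correspond to the nonzero finitely
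supported functions $\F_2 \to \Z$, which $\F_2$ permutes freely because it is
torsion-free. So $L^2_0(X)$ is a multiple of the regular representation. By
Kesten's theorem \cite{Kesten}, the operator $a + a^{-1} + b + b^{-1}$ has norm
$2\sqrt{3}$ in this representation. Hence, for $f \in L^2_0(X)$,
\[\|af - f\|^2 + \|bf - f\|^2 \geq (4 - 2\sqrt{3})\|f\|^2 \geq \tfrac12\|f\|^2.\]
Now take $f = 1_A - \mu(A)$.
\end{proof}

The second is that suitable powers of $z$ are close to the identity.

\begin{lemma}\label{rigid}
Suppose $C$ is a Borel function from a conull Borel subset of $X$ to a countable
set, and $\delta > 0$. Then there are arbitrarily large $n$ such that
$\mu(\{x : C(z^n x) \neq C(x)\}) < \delta$.
\end{lemma}

\begin{proof}
Choose finitely many level sets $D_1, \ldots, D_r$ of $C$ whose union has measure
greater than $1 - \delta/2$. The set in question has measure at most
$\delta/2 + \sum_i \mu(D_i \setminus z^{-n}D_i)$. Translation is continuous in
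$L^1(X)$, so the sum tends to $0$ as $n\theta \to 0$ in $\T$. There are
arbitrarily large $n$ with $n\theta$ as close to $0$ as we like.
\end{proof}

\section{A repetition theorem}

In this section, we prove the following theorem, which implies both theorems
from the introduction.

\begin{thm}\label{main}
Let $X_1 \subseteq X_0$ be a $\Gamma$-invariant conull Borel set, and let $H$ be
a locally countable Borel graph. Suppose there is a countable-to-one Borel
homomorphism $\pi$ from $E_\Gamma \restriction X_1$ to $E_H$. Let $c$ be a Borel
coloring of the vertices and edges of $H$ by natural numbers, and let
$k \geq 2$. Then there are $\ell \geq 1$ and a path $u_0, \ldots, u_{k\ell}$ in
$H$ such that for all $p < (k-1)\ell$,
\[c(u_p) = c(u_{p+\ell}) \quad \text{and} \quad
c(\{u_p,u_{p+1}\}) = c(\{u_{p+\ell},u_{p+\ell+1}\}).\]
\end{thm}

The idea is as follows. By Lemma~\ref{rigid}, there is a large $n$ such that at
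most points $x$, the coloring looks the same near $x, z^n x, \ldots, z^{kn}x$.
If we can walk from some $x$ to $z^n x$ through such points alone, then this
walk and its translates fit together into a walk with periodic colors. The
straight walk $x, zx, \ldots, z^n x$ need not work, since $n$ is much larger than
the reciprocal of the measure of the bad points. However, spectral gap lets us go
around the bad points, with an estimate independent of $n$. It then remains to
turn the walk into a path without destroying its periodicity.

We begin with the lemma that provides the detours. Its proof is a version of the
argument in \cite{GTD}, arranged so that the generator $z^{-1}$ is never used.

\begin{lemma}\label{crossing}
Suppose $B \subseteq X_0$ is Borel and $\mu(B) \geq 1 - 1/200$. Then for every
$n \geq 0$ there are $y_0, \ldots, y_L \in B$ and $s_0, \ldots, s_{L-1} \in S^+$
such that $y_{i+1} = s_i y_i$ for all $i < L$, and $y_L = z^n y_0$.
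\end{lemma}

\begin{proof}
Let $\epsilon = 1/200$, and let $A_n$ be the Borel set of all $y_0$ that begin
such a sequence. We will show that $\mu(A_n) > 9/10$ for every $n$.

Let $s \in \{a,b\}$, and suppose $x$, $sx$, $z^n x$, and $s z^n x$ all belong to
$B$. Then $x \in A_n$ if and only if $sx \in A_n$. Indeed, given a sequence from
$x$ to $z^n x$, we may put $sx$ at its beginning and $s z^n x = z^n s x$ at its
end, and the converse is symmetric. Hence
$\mu(A_n \symdiff sA_n) \leq 4\epsilon$. By Lemma~\ref{gap},
\[\mu(A_n)(1 - \mu(A_n)) \leq 16\epsilon < 9/100,\]
so either $\mu(A_n) < 1/10$ or $\mu(A_n) > 9/10$.

Now $A_0 = B$, so $\mu(A_0) > 9/10$. If $x \in A_n$ and $z^{n+1}x \in B$, then
$x \in A_{n+1}$, by adding one more step. Thus $\mu(A_n) > 9/10$ implies
$\mu(A_{n+1}) > 9/10 - \epsilon > 1/10$, and so $\mu(A_{n+1}) > 9/10$.
\end{proof}

Next, we show that loops can be erased from a walk in a periodic way.

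\begin{lemma}\label{erasure}
Let $k \geq 2$ and $M \geq 1$, let $I = \{0, \ldots, (k+1)M - 1\}$, and let
$(v_t)_{t \in I}$ be a sequence with the following properties.
\begin{enumerate}
\item[(i)] If $v_t = v_{t'}$, then $|t - t'| < M$.
\item[(ii)] If $t, t', t+M, t'+M \in I$, then $v_t = v_{t'}$ if and only if
$v_{t+M} = v_{t'+M}$.
\end{enumerate}
Then there are $\ell \geq 1$ and $t_0 < \cdots < t_{k\ell}$ in $I$ such that the
terms $v_{t_p}$ are distinct, $v_{t_{p+1}} = v_{t_p+1}$ for $p < k\ell$, and
$t_{p+\ell} = t_p + M$ for $p \leq (k-1)\ell$.
\end{lemma}

\begin{proof}
For $t,t' \in \Z$, write $t \approx t'$ if there is a $j \in \Z$ such that
$t + jM$ and $t' + jM$ lie in $I$ and $v_{t+jM} = v_{t'+jM}$. By (ii), this
equality then holds for every $j$ for which both indices lie in $I$. The relation
$\approx$ is reflexive, symmetric, and invariant under translation by $M$. By
(i), $t \approx t'$ implies $|t-t'| < M$. If $t \approx t' \approx t''$, then
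these three integers differ by less than $2M$, so a common translation by a
multiple of $M$ moves them into $[0,3M) \subseteq I$. Hence $\approx$ is also
transitive.

Say that a strictly increasing sequence of integers $(t_p)_{p \in \Z}$ is a
\define{shortcut of period $\ell \geq 1$} if for all $p$,
\[t_{p+\ell} = t_p + M \quad \text{and} \quad t_{p+1} \approx t_p + 1.\]
The sequence $t_p = p$ is a shortcut of period $M$. Fix a shortcut whose period
$\ell$ is as small as possible.

We claim that $t_p \not\approx t_q$ whenever $p < q$. Suppose $t_p \approx t_q$.
Then $t_q < t_p + M$, so $q < p + \ell$. Consider the integers
$t_q, \ldots, t_{p+\ell-1}$ together with all their translates by multiples of
$M$. We have $t_{p+\ell-1} < t_p + M < t_q + M$, and
\[t_q + M \approx t_p + M = t_{p+\ell} \approx t_{p+\ell-1} + 1.\]
So these integers, in increasing order, form a shortcut of period
$\ell - (q-p)$. This contradicts the choice of $\ell$.

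Finally, shift the indices by a multiple of $\ell$ so that $0 \leq t_0 < M$. Then
$t_0, \ldots, t_{k\ell}$ all lie in $I$, where $t \approx t'$ means exactly that
$v_t = v_{t'}$. These indices are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $y \in X_1$ and $s \in S^+$, choose in a Borel way a path
\[P_s(y) = \bigl(P_s(y,0), \ldots, P_s(y,\lambda_s(y))\bigr)\]
in $H$ from $\pi(y)$ to $\pi(sy)$. We allow its length $\lambda_s(y)$ to be $0$.
Let $V(y)$ be the finite set of vertices on these five paths.

Our first task is to discard a small set, so that paths chosen at distant points
of an orbit do not meet. Each vertex $v$ of $H$ belongs to $V(y)$ for only
countably many $y$, since the component of $v$ is countable and $\pi$ is
countable-to-one. So there is a Borel function $\iota(v,y) \in \N$, defined when
$v \in V(y)$, that is injective in $y$ for each $v$. Fix $N$ so large that
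\[B_1 = \{y \in X_1 : \iota(v,y) \leq N \text{ for all } v \in V(y)\}\]
has measure greater than $1 - 1/400$. Each vertex belongs to $V(y)$ for at most
$N+1$ points $y \in B_1$. Since the action is free, for each $y$ there are only
finitely many $\gamma$ such that $\gamma y \in B_1$ and $V(\gamma y)$ meets
$V(y)$. Hence we can fix $R$ so large that the set $B_2$ of $y \in B_1$ for which
all these $\gamma$ satisfy $|\gamma| \leq R$ still has measure greater than
$1 - 1/400$. Thus
\begin{equation}\label{local}
y, \gamma y \in B_2 \text{ and } V(y) \cap V(\gamma y) \neq \emptyset
\quad \Longrightarrow \quad |\gamma| \leq R.
\end{equation}

For $y \in X_1$, let $C(y)$ record the following data:
\begin{enumerate}
\item[(a)] whether $y \in B_2$;
\item[(b)] for each $s \in S^+$, the length of $P_s(y)$ and the sequence of colors
of its vertices and edges;
\item[(c)] the finite set of tuples $(\gamma,s,p,s',p')$ such that
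$|\gamma| \leq R$ and $P_s(y,p) = P_{s'}(\gamma y,p')$.
\end{enumerate}
The function $C$ is Borel and takes countably many values. By Lemma~\ref{rigid},
there is an $n > R$ such that $C(z^n y) = C(y)$ outside a set of measure less
than $1/(400k)$. Since $z$ preserves $\mu$, the set
\[B = \{y \in B_2 : C(y) = C(z^n y) = \cdots = C(z^{kn} y)\}\]
has measure greater than $1 - 1/200$.

Apply Lemma~\ref{crossing} to $B$ and $n$, obtaining $y_0, \ldots, y_L$ and
$s_0, \ldots, s_{L-1}$. Since the action is free, $s_{L-1} \cdots s_0 = z^n$, so
exactly $n$ of the $s_i$ are equal to $z$. Extend these sequences by setting
$s_{i+L} = s_i$ and $y_{i+L} = z^n y_i$. Because $z$ is central, we have
$y_{i+1} = s_i y_i$ for all $i \geq 0$. The definition of $B$ and item (a) give
\begin{equation}\label{periodic}
C(y_{i+L}) = C(y_i) \text{ for } i < kL, \qquad
y_i \in B_2 \text{ for } i < (k+1)L.
\end{equation}

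Concatenate the paths $P_{s_i}(y_i)$ for $i < (k+1)L$ to obtain a walk
$v_0, v_1, \ldots$ in $H$. Let $T_i = \sum_{j < i} \lambda_{s_j}(y_j)$, and let
$M = T_L$. Note that $M \geq 1$, since otherwise $\pi(y_0) = \pi(z^n y_0)$, which
contradicts \eqref{local}. By \eqref{periodic} and item (b), we have
$T_{i+L} = T_i + M$ for $i \leq kL$, so the walk has $(k+1)M$ edges.

Let $I = \{0, \ldots, (k+1)M-1\}$. For each $t \in I$, there is a unique $i$ with
$T_i \leq t < T_{i+1}$, which we call the \define{block} of $t$, and
\[v_t = P_{s_i}(y_i, t - T_i).\]
If $t + M \in I$, then its block is $i+L$ and it has the same position in its
block as $t$. So item (b) also gives
\begin{equation}\label{colors}
c(v_{t+M}) = c(v_t) \quad \text{and} \quad
c(\{v_{t+M},v_{t+M+1}\}) = c(\{v_t,v_{t+1}\}).
\end{equation}

We now check the hypotheses of Lemma~\ref{erasure}. Let $t < t'$ be elements of
$I$ with blocks $i \leq i'$. Let $\gamma = s_{i'-1} \cdots s_i$, so that
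$y_{i'} = \gamma y_i$.

For (i), suppose $v_t = v_{t'}$. Then $|\gamma| \leq R$ by \eqref{local} and
\eqref{periodic}. Since $z^{-1} \notin S^+$, it follows that at most $R < n$ of
the terms $s_i, \ldots, s_{i'-1}$ are equal to $z$. Any $L$ consecutive terms
include $n$ copies of $z$, so $i' - i < L$. Hence
$t' < T_{i'+1} \leq T_i + M \leq t + M$.

For (ii), suppose $t' + M \in I$. Since $z$ is central,
$y_{i'+L} = \gamma y_{i+L}$. If $|\gamma| > R$, then both $v_t = v_{t'}$ and
$v_{t+M} = v_{t'+M}$ are false, by \eqref{local}. If $|\gamma| \leq R$, then these
equalities say that the tuple
\[(\gamma,\ s_i,\ t - T_i,\ s_{i'},\ t' - T_{i'})\]
occurs in item (c) of $C(y_i)$ and of $C(y_{i+L})$, respectively. So they are
equivalent, by \eqref{periodic}.

Let $\ell$ and $t_0, \ldots, t_{k\ell}$ be given by Lemma~\ref{erasure}, and put
$u_p = v_{t_p}$. These vertices are distinct, and $\{u_p,u_{p+1}\}$ is the edge
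$\{v_{t_p},v_{t_p+1}\}$, so they form a path in $H$. Since
$t_{p+\ell} = t_p + M$, the required equalities of colors follow from
\eqref{colors}.
\end{proof}

\section{Consequences, and colorings that avoid repetitions}
\label{sec:consequences}

Theorem~\ref{universal} is immediate from Theorem~\ref{main}, since weak
universality provides the homomorphism $\pi$. We next prove Theorem~\ref{cubic}.

Fix a cyclic ordering of $S$. Let $G$ be the graph on $X_0 \times S$ in which
$(x,s)$ is adjacent to $(sx,s^{-1})$, and to $(x,s')$ for the two neighbors $s'$
of $s$ in the cyclic ordering. Then $G$ is a $3$-regular Borel graph, and it
preserves the product $\nu$ of $\mu$ and the uniform measure on $S$. By a
\define{Borel subdivision} of $G$, we mean a graph obtained by replacing each edge
$e$ with a path whose length is a positive Borel function of $e$.

\begin{cor}\label{cubic_2}
Every $\nu$-measurable coloring of $G$ with countably many colors has a $k$-fold
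repetition for every $k \geq 2$. The same is true for every Borel coloring, with
countably many colors, of any Borel subdivision of $G$.
\end{cor}

\begin{proof}
The map $\pi(x) = (x,a)$ is an injective Borel homomorphism from
$E_\Gamma \restriction X_0$ to $E_G$, and to the connectedness relation of any
Borel subdivision of $G$. This gives the second statement by Theorem~\ref{main}.
A $\nu$-measurable coloring is Borel on some conull Borel union of components of
$G$. Such a union has the form $X_1 \times S$, where $X_1$ is a $\Gamma$-invariant
conull Borel set. So the first statement follows from Theorem~\ref{main} applied
to $G \restriction (X_1 \times S)$.
\end{proof}

We also obtain a statement about shift graphs. If $\Lambda$ is a group with a
fixed finite generating set, let $G(\Lambda,2)$ be the Schreier graph of the free
part $\Free(2^\Lambda)$ of the shift action. Seward and Tucker-Drob \cite{STD}
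showed that if $\Lambda$ is countably infinite, then every free Borel action of
$\Lambda$ has an equivariant Borel map to $\Free(2^\Lambda)$.

\begin{cor}\label{shift}
Suppose $\Lambda$ is finitely generated and contains $\F_2 \times \Z$. Then every
Borel coloring of $G(\Lambda,2)$ with countably many colors has a $k$-fold
repetition for every $k \geq 2$.
\end{cor}

\begin{proof}
Let $Y$ be the $\Lambda$-space induced from the $\Gamma$-space $X_0$. This is a
free Borel action, and $X_0$ embeds in it $\Gamma$-equivariantly. So
Theorem~\ref{main} applies to the Schreier graph $H$ of $Y$. Let
$f \from Y \to \Free(2^\Lambda)$ be Borel and equivariant. Since both actions are
free, $f$ is an isomorphism on each component of $H$. Hence, given a Borel
coloring $c$ of $G(\Lambda,2)$, the map $f$ takes any repetition for $c \circ f$
to a repetition for $c$.
\end{proof}

With enough colors, the nonrepetitive colorings of a Cayley graph form a nonempty
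subshift. These subshifts were used by Aubrun, Barbieri, and Thomass\'e
\cite{ABT} to construct strongly aperiodic subshifts. Corollary~\ref{shift} shows
that for these groups $\Lambda$, the Seward--Tucker-Drob theorem cannot be
improved to give maps into a subshift of nonrepetitive colorings.

We now turn to cases where repetitions can be avoided. First, hyperfinite graphs
admit a Borel version of the familiar centered colorings from finite graph
theory.

\begin{prop}\label{hyperfinite}
Suppose $H$ is a locally finite Borel graph and $E_H$ is hyperfinite. Then $H$ has
a Borel nonrepetitive coloring with countably many colors.
\end{prop}

\begin{proof}
Write $E_H$ as the increasing union of Borel equivalence relations $F_n$ with
finite classes, and fix a Borel linear order of the vertices. Let $h(x)$ be the
least $n$ such that $x$ is $F_n$-equivalent to all its neighbors. Let $j(x)$ be
the position of $x$ in its $F_{h(x)}$-class, and put $c(x) = (h(x),j(x))$.

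Given a finite path, let $x$ be a vertex on it with the largest value of $h$. The
entire path lies in the $F_{h(x)}$-class of $x$, so no other vertex on it has the
color $c(x)$. Hence the path is not a repetition.
\end{proof}

Every countable Borel equivalence relation on a Polish space is hyperfinite on an
invariant comeager Borel set \cite[Theorem 12.1]{KM}. So, with countably many
colors, Theorem~\ref{cubic} has no analogue for Baire category.

Second, $k$ cannot be infinite in Theorem~\ref{cubic}. Call an infinite path
$u_0, u_1, \ldots$ an \define{infinite repetition} if its sequence of colors is
periodic. Suppose $E$ is a countable Borel equivalence relation on $Y$, and
$(f_i)$ is a countable family of Borel functions $Y \to Y^\N$. Following Day and
Marks \cite{DM}, $E$ is \define{hyper-$(f_i)$-finite} if it is an increasing union
of Borel equivalence relations $F_n$ such that no $f_i(y)$ has infinite range
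contained in $[y]_{F_n}$. They prove that for every Borel probability measure on
$Y$, this holds on a conull Borel set.

\begin{prop}\label{infinite}
For every bounded degree Borel graph $H$, there is a countable family $(f_i)$ of
Borel functions such that if $E_H$ is hyper-$(f_i)$-finite, then $H$ has a Borel
coloring with countably many colors and no infinite repetition. If $H$ preserves a
Borel probability measure, then such a coloring exists on a conull Borel union of
components.
\end{prop}

\begin{proof}
By \cite{KST}, there is a finite Borel coloring $d$ giving distinct colors to
vertices at distance $1$ or $2$. There are also Borel involutions
$\varphi_1, \ldots, \varphi_r$ whose two-element orbits partition the edges of
$H$. For each word $w$ in these involutions, let $f_w(y) = (w^j y)_{j \in \N}$.

Suppose $(F_n)$ witnesses that $E_H$ is hyper-$(f_w)$-finite. Let $n_i(y)$ be the
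least $n$ such that $y \mathrel{F_n} \varphi_i(y)$, and let $c(y)$ consist of
$d(y)$ together with the pairs $(d(\varphi_i(y)), n_i(y))$ for $1 \leq i \leq r$.
The colors of adjacent vertices $y$ and $y'$ determine the $i$ for which
$y' = \varphi_i(y)$, as well as $n_i(y)$. So an infinite repetition
$u_0, u_1, \ldots$ of period $\ell$ lies in a single $F_n$-class for some $n$, and
there is a word $w$ such that $u_{j\ell} = w^j u_0$ for all $j$. This contradicts
the choice of $(F_n)$.

The last statement follows from the theorem of Day and Marks just quoted, after
shrinking their conull set to a union of components.
\end{proof}

Slaman and Steel \cite{SS} asked whether Turing equivalence is an increasing union
of Borel equivalence relations in which no class $[x]$ contains an infinite
sequence of distinct reals uniformly computable from $x$. Day and Marks \cite{DM}
showed that this holds if and only if every countable Borel equivalence relation
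is hyper-$(f_i)$-finite for every countable Borel family $(f_i)$. Thus a bounded
degree Borel graph in which every countable Borel coloring has an infinite
repetition would give a negative answer. We do not know whether such a graph
exists. Proposition~\ref{infinite} shows that, unlike the finite repetitions found
here, it could not be detected by any single invariant probability measure.

\end{document}
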